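# Freezing of random planar diagrams below the perfect matching threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider planar matchings in which each contact is allowed independently with probability $p$. Lokhov, Valba, Tamm and Nechaev conjectured from simulations that the zero-temperature glass transition of this model occurs at the perfect matching threshold $p_c$. We prove the conjecture in the form in which they tested it: the ground-state pinching energy tends to zero for $p>p_c$ and is unbounded for $p<p_c$. We also show that the entire imperfect phase freezes at a positive temperature. If $g$ is the density of unmatched monomers, the molten law $\Delta F\simeq\frac32T\ln L$ fails at every temperature below $1/\ln(9e^4p^{-1}g^{-4})$. This bound decays only logarithmically as $g\to0$. The proof uses rare stems that keep the entropy of the bulk but contain none of its gaps.

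## I. Introduction

Place monomers $1,\dots,L$ on a line, and let the entries $A_{ij}$, $i<j$, be independent, equal to 1 with probability $p\in(0,1)$ and to 0 otherwise. A *diagram* is a set of non-crossing arcs with distinct endpoints. An arc $(i,j)$ is *allowed* if $A_{ij}=1$, and a monomer that is not an endpoint of an allowed arc of the diagram is a *gap*. A set of monomers is *closed* if it has a diagram without gaps. We will often use the fact that any fixed subset of the monomers is again a copy of this model.

Let $G_L$ be the least possible number of gaps. By subadditivity, $g=\lim \mathbb E G_L/L$ exists. Changing the entries of one monomer changes $G_L$ by at most 2, so $G_L/L\to g$ in probability.

At temperature $T>0$ an allowed arc has weight $e^{1/T}$, and any other arc has a fixed weight $z\in[0,1]$. This covers both the weights $e^{A_{ij}/T}$ and strictly forbidden contacts. For a set $S$ of monomers, let $Z(S)$ be the partition function and put $F(S)=T\ln Z(S)\ge0$. At $T=0$, $F(S)$ is the largest number of allowed arcs in a diagram. The mean $\bar F(L)=\mathbb EF([1,L])$ is superadditive. We write
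$$\varphi=\lim \frac{\bar F(L)}L,\qquad D(L)=\varphi L-\bar F(L)\ge 0,\qquad \Delta F(L,T)=\bar F(L)-2\bar F(L/2).$$
The *pinching free energy* $\Delta F$ is taken for $L$ divisible by 4. In the molten phase it obeys $\Delta F\simeq\frac32T\ln L$, and the failure of this law is the standard signature of the glass [1,2].

Lokhov, Valba, Tamm and Nechaev [1] located the threshold for perfect matching numerically at $p_c\approx0.379$. Their analytic estimates were refined in [3], and models with random letters are treated in [4,5]. They also introduced the density $p^*$ above which $\Delta F(\infty,0)=0$, and conjectured that $p^*=p_c$.

To give $p_c$ a precise meaning we need the following preparatory result.

**Theorem 1.** There is $p_c\in[\frac14,\frac12]$ with the following properties. If $p>p_c$ and $L$ is even, then $[1,L]$ is closed with probability at least $1-Ce^{-cL}$, where $c,C>0$ depend on $p$. If $p<p_c$, then $g>0$.

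Our main result concerns freezing.

**Theorem 2.** Let $p<p_c$ and $0\le T<T_*$, where
$$T_*=\frac1{\ln\left(9e^4p^{-1}g^{-4}\right)}.$$
Put
$$a_*=2T+\frac{2g\,(1-T/T_*)}{\ln(1/p)}.$$
Then
$$\limsup_{L\to\infty}\frac{\Delta F(L,T)}{\ln L}\ge a_*>\frac32T,\qquad \liminf_{L\to\infty}\frac{D(L)}{\ln L}\ge\frac{a_*}2 .$$

**Corollary.** $\Delta F(L,0)$ tends to zero exponentially for $p>p_c$ and is unbounded for $p<p_c$. Hence $p^*=p_c$. For every $p<p_c$ the glass temperature is at least $T_*>0$.

The idea that rare, well-matched segments destroy the molten phase is due to Tang and Chaté [6] and to Bundschuh and Hwa [2]; see also [7]. The scaling argument of [2] uses a perfect helix. Such a helix has no entropy, so its advantage is lost once the thermal part of $\varphi$ exceeds $g/2$. This is a severe restriction near $p_c$, where $g$ is small. We replace the helix by a branched stem whose entropy falls short of that of the bulk only by $O(g\ln(1/g))$ per monomer. We also show how to select a stem among almost $L^2$ positions without biasing the rest of the chain.

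Sections II and III prove Theorem 1. Section IV compares the bulk with the branched stem, and Section V turns this comparison into a pinching cost. Section VI discusses the phase diagram and what remains open.

## II. Closing times and differential inequalities

Let $\tau$ be the least $t\ge1$ for which $[1,t]$ is closed. Define
$$\theta_N=\mathbb P(\tau>N),\qquad \theta=\mathbb P(\tau=\infty),\qquad \chi_N=\mathbb E\min(\tau,N)=\sum_{k=0}^{N-1}\theta_k,\qquad\chi=\mathbb E\tau,$$
and set $p_c=\inf\{p:\chi<\infty\}$.

Suppose we scan the line and join each monomer to the nearest unmatched one on its left whenever this is allowed. The number of unmatched monomers is then a random walk with drift $1-2p$. Hence $p_c\le\frac12$.

The next two inequalities are analogues of those of Hutchcroft [8] and of Aizenman and Newman [9] for percolation clusters. A prime denotes $d/dp$.

**Lemma 1.** With $f=\min(\tau,N)$,
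$$\operatorname{Var}f\le-\chi_N\chi_N'/p^2,\qquad -\chi_N'\le\chi_N^2/p. \tag{1}$$
If $\chi<\infty$, then $\theta_N\le2\exp(-p^3N/4\chi^2)$.

*Proof.* Call $(A_{kt})_{k<t}$ *column* $t$, and let $\mathcal F_t$ be generated by the first $t$ columns. Suppose that we erase the monomers $t+1,\dots,u$, where $u$ is a bounded stopping time. The columns that follow $t$ in the shortened line are then independent Bernoulli variables, independent of $\mathcal F_t$. Below we never erase more than $N$ monomers. If the stated rule would erase more, the inequality claimed for $f$ is trivial because $f\le N$.

Let $\delta_e\ge0$ be the decrease of $f$ when the entry $e$ is changed from 0 to 1. Russo's formula gives $-\chi_N'=\sum_e\mathbb E\delta_e$.

*One column.* Let $f^0$ be the value of $f$ when column $t$ is set to zero. Let $[t,u]$ be the shortest closed interval starting at $t$, and erase it. Given $\mathcal F_{t-1}$, the shortened line has the original law. Reinserting the closed interval shows that $f^0$ exceeds the value of $f$ on the shortened line by at most $\min(u-t+1,N)$. Thus
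$$\mathbb E[f^0-f\mid\mathcal F_{t-1}]\le\chi_N\mathbf 1_{\tau\ge t}. \tag{2}$$
A diagram uses at most one entry of column $t$, so $\sum_kA_{kt}\delta_{kt}\le f^0-f$. Since $\delta_e$ does not depend on $A_e$,
$$\sum_k\mathbb E[\delta_{kt}\mid\mathcal F_{t-1}]\le p^{-1}\chi_N\mathbf 1_{\tau\ge t}. \tag{3}$$
Summing over $t\le N$ gives the second inequality in (1).

*One entry.* Fix $e=(k,t)$. Cut $(t,\infty)$ into *pieces* by repeatedly taking the shortest closed interval. Their lengths are independent copies of $\tau$. Call a piece a *switch* if it has the form $\{v,v+1\}$ and $A_{tv}=A_{k,v+1}=1$. Each piece is a switch with probability $p^3$. If $u$ is the end of the first switch, Wald's identity gives $\mathbb E\min(u-t,N)\le\chi_N/p^3$.

Erase $(t,u]$ and set $A_e=1$. A gapless diagram of an initial interval of this line yields one on the original line with $A_e=0$. If the interval reaches $t$, we reinsert the pieces. If the diagram uses $e$, we also replace the arcs $(k,t),(v,v+1)$ by $(t,v),(k,v+1)$. Therefore
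$$\mathbb E[\delta_e\mid\mathcal F_t]\le\chi_N/p^3. \tag{4}$$

*The martingale.* Reveal the entries one at a time, column after column. The increment of the Doob martingale of $f$ at $e$ is $-(A_e-p)d_e$, where $d_e$ is the mean of $\delta_e$ given the earlier entries. By (4), $0\le d_e\le\chi_N/p^3$. Hence
$$\operatorname{Var}f=p(1-p)\sum_e\mathbb Ed_e^2\le p^{-2}\chi_N\sum_e\mathbb E\delta_e,$$
which is the first inequality in (1).

The increment over a whole column is at most $\chi$ by (2). Its conditional variance is at most $\chi^2/p^3$ by (3) and (4). Take $\lambda=p^3/2\chi^2$ and use $e^x\le1+x+x^2$ for $x\le1$. This gives $\mathbb Ee^{\lambda(f-\chi_N)}\le e^{\lambda N/2}$, and Markov's inequality yields the bound on $\theta_N$. ∎

**Lemma 2.** If $p<p_c$, then $\theta>0$.

*Proof.* By (1), $N^2\theta_N\le\mathbb Ef^2\le2\chi_N^3/p^3$. Consequently
$$\chi_N^{-2}-\chi_{N+1}^{-2}\le2\theta_N/\chi_N^3\le4/(p^3N^2).$$
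Since $\chi=\infty$, summation from $N$ to infinity gives $\chi_N^2\ge p^3N/8$.

We now average logarithmically, as in [10]. The functions $\Psi_M=(\ln M)^{-1}\sum_{N\le M}\chi_N/N^2$ are bounded and converge to $\theta$. Use (1) together with $\operatorname{Var}f\ge N^2\theta_N-\chi_N^2$ and $\theta_N/\chi_N\ge\ln(\chi_{N+1}/\chi_N)$. This gives
$$-\Psi_M'\ge p^2\Big(\frac{\ln\chi_{M+1}}{\ln M}-\Psi_M\Big).$$
Integrating and letting $M\to\infty$,
$$\theta(p)\ge\int_p^{p_c}s^2\big(\tfrac12-\theta(s)\big)\,ds.$$
Since $\theta$ is non-increasing, this excludes $\theta(p)=0$. ∎

## III. The perfect and the imperfect phase

### Above the threshold

Let $\chi<\infty$, put $\varepsilon=p^3/10\chi$, and cut the line into pieces as before. By Lemma 1, the following holds outside an event of exponentially small probability. At least $pL/5\chi$ pieces of length two lie in $[1,L]$, and the last complete piece leaves a remainder of at most $\varepsilon L$ monomers. The remainder is even. Given the pieces, the entries joining different pieces are still independent Bernoulli variables.

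Go through the pieces $\{v,v+1\}$ from right to left. Try to join $v+1$ to the leftmost unmatched monomer of the remainder, and $v$ to the next one. Each attempt uses new entries and succeeds with probability $p^2$. After a success we discard the arc $(v,v+1)$, and the diagram stays planar. The remainder is therefore absorbed, except with exponentially small probability.

This proves the first claim of Theorem 1. Since $[1,L]$ is closed with probability at most $2^Lp^{L/2}$, it also shows that $p_c\ge\frac14$.

### Below the threshold

Let $\theta>0$, and extend the line to $\mathbb Z$. A monomer is *blocked in* an interval $S$ if it is not an endpoint of any closed subinterval of $S$. A monomer blocked in $\mathbb Z$ is a *barrier*. Its left and right sides involve disjoint entries, so barriers form an ergodic set of density $\theta^2$. No closed interval contains a barrier.

This does not yet give $g>0$, because a single gap could lie under a long stem passing through many barriers. We must exclude such stems.

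Call two disjoint windows $I,J$ of $w$ consecutive monomers *linked* if there are subintervals $I'\subset I$ and $J'\subset J$ such that $I'\cup J'$ has a gapless diagram with at least $\alpha w$ arcs between $I'$ and $J'$. The probability $b_w$ of this event does not depend on the positions of the windows.

**Lemma 3.** If $\theta>0$, then $b_w\to0$ for every $\alpha>0$.

*Proof.* Number a half-line $1,2,\dots$ from its end. Call it *regular* if, for every $d\ge r$, some monomer with number in $(d/2,d]$ is blocked in that half-line. Given $\varepsilon>0$, the ergodic theorem lets us choose $r$ so that irregularity has probability at most $\varepsilon$.

Let $m=\lfloor\alpha w/2\rfloor$. Call $t$ a *tip* if $(-\infty,t]$ and $(t,\infty)$ are both regular and some closed interval contains $(t-m,t]$.

Two tips $t<t'$ cannot satisfy $r\le t'-t\le m$. Indeed, regularity would give $t<v'\le v\le t'$, with $v$ blocked in $(t,\infty)$ and $v'$ blocked in $(-\infty,t']$. Take a gapless diagram of a closed interval containing $(t,t']$. The partner of $v$ is at most $t$, and the partner of $v'$ exceeds $t'$. So $v\ne v'$, and the two arcs cross.

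Thus $[1,m]$ contains at most $r$ tips. If it contains one, then $[-m,m]$ contains $m$ consecutive monomers without a barrier. The probability of this tends to zero. By stationarity, a given site is a tip with probability $o(1/w)$.

Now let $I$, to the left of $J$, be linked to $J$. Consider the arcs $(t,j)$ between $I'$ and $J'$ other than the $m$ outermost ones. There are at least $\alpha w/2$ of them. If the monomers strictly between $t$ and $j$ are erased, $t$ becomes a tip, unless $(-\infty,t]$ or $[j,\infty)$ is irregular.

The expected number of $t\in I$ and $j\in J$ with an irregular half-line is at most $2\varepsilon w$. The expected number of pairs $(t,j)$ that produce a tip is $w^2\,o(1/w)$. Markov's inequality gives $\limsup b_w\le8\varepsilon/\alpha$. ∎

Take $\alpha=\theta^2/32$. Call a window *poor* if fewer than $\theta^2w/2$ of its monomers are blocked in it. Fix $w$ so large that $b_w<16^{-4}$ and a window is poor with probability less than $\frac18$.

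Cut $[1,nw]$ into $n$ windows. Suppose that at most $n/8$ are poor and that some diagram of allowed arcs has at most $n/24$ gaps. Join two windows if an arc connects them. The resulting graph is non-crossing, so it has at most $2n$ edges, and at most $n/4$ windows have degree above 16.

At least $14n/24$ windows therefore have degree at most 16, are not poor, and contain no gap. In such a window every blocked monomer is matched outside, so some neighbour receives at least $\alpha w$ arcs. This gives at least $7n/24$ pairs of windows joined by $\alpha w$ arcs or more.

For each pair, let $I',J'$ be the smallest intervals containing the endpoints of these arcs. By planarity, no arc leaves $I'\cup J'$, and these sets are disjoint for different pairs. At least $n/4$ of them contain no gap. The corresponding pairs are linked by disjoint sets of entries.

There are at most $16^n$ non-crossing graphs on $n$ points. The van den Berg–Kesten inequality [11] bounds the probability that increasing events occur disjointly by the product of their probabilities. Our supposition therefore has probability at most $16^nb_w^{n/4}$, which tends to zero. The probability of more than $n/8$ poor windows also tends to zero. Hence $g\ge1/24w$, and Theorem 1 is proved. ∎

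## IV. Combinatorics of open diagrams

An *open diagram* on an interval $S$ is a diagram of allowed arcs in which no unmatched monomer lies under an arc. Its unmatched monomers are its *open ends*. Let $W_h(S)$ count the open diagrams with $h$ open ends, and put
$$Y(S)=\sum_hW_h(S)\,p^{h/2},\qquad Y(\varnothing)=1.$$
The factor $p^{1/2}$ is one endpoint's share of the probability that an arc leaving $S$ is allowed.

Open diagrams can be concatenated, so $Y$ is supermultiplicative. Also $p^{|S|/2}\le Y(S)\le2^{|S|}$. Hence $y=\lim n^{-1}\mathbb E\ln Y([1,n])$ exists.

A gapless stem made of two open diagrams has energy $\frac12$ and, after averaging over the arcs between them, entropy $y$ per monomer. Its advantage over the bulk is
$$\kappa=\tfrac12+Ty-\varphi .$$

**Proposition 4.** If $g>0$ and $0\le T<T_*$, then $\kappa\ge\frac g2(1-T/T_*)$.

*Proof.* At $T=0$ we have $\kappa=g/2$. Let $T>0$ and write $Y=Y([1,L])$.

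For a set $S$ of $k$ monomers, let $N_S$ count the gapless diagrams on $[1,L]\setminus S$. The set $S$ cuts the line into intervals $P_0,\dots,P_k$, some possibly empty.

A diagram counted by $N_S$ induces an open diagram on each $P_i$, with $h_i$ open ends, say. The ends matched to the left precede those matched to the right, which leaves $h_i+1$ possibilities. These data determine the diagram. There are $\frac12\sum h_i$ arcs between different intervals. Averaging over their entries,
$$\mathbb E[N_S\mid\text{entries inside the }P_i]\le\prod_i(|P_i|+1)\,Y(P_i).$$
On the other hand, making the monomers of $S$ open ends shows that $Y\ge p^{k/2}\prod_iY(P_i)$. Therefore
$$\sum_{|S|=k}\mathbb E\frac{N_S}Y\le p^{-k/2}\sum_{|S|=k}\prod_i(|P_i|+1)=p^{-k/2}\binom{L+k+1}{2k+1}\le p^{-k/2}\Big(\frac{eL}k\Big)^{2k+1}. \tag{5}$$
The binomial is the coefficient of $x^{L-k}$ in $(1-x)^{-2k-2}$.

Now sort the terms of $Z$ by their set of gaps $S$. The arcs that are not allowed form a diagram on $S$ and contribute a factor of at most $3^k$. Choose $\gamma<g$ so close to $g$ that
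$$\rho=3e^2\gamma^{-2}p^{-1/2}e^{-1/2T}<1,$$
which is possible since $T<T_*$. On the event $G_L\ge\gamma L$,
$$Z\le e^{L/2T}\,Y\,X,\qquad X=\sum_{k\ge\gamma L}\big(3e^{-1/2T}\big)^k\sum_{|S|=k}\frac{N_S}{Y}.$$
By (5), $\mathbb EX\le C\rho^{\gamma L}$. With probability tending to one, both $G_L\ge\gamma L$ and $X\le CL\rho^{\gamma L}$ hold. Since $F$ and $|\ln Y|$ are $O(L)$, we obtain $\varphi\le\frac12+Ty+T\gamma\ln\rho$. Let $\gamma\uparrow g$. ∎

## V. Rare stems and the breakdown of the molten law

The next lemma converts a gain on a rare stem into a finite-size cost. It holds for all $p$ and $T$.

**Lemma 5.** Let $I,J$ be disjoint blocks of $r$ monomers, and let $\omega$ denote the entries inside the two blocks. For each $\omega$, choose a non-empty set $\mathcal G(\omega)$ of configurations of the entries between $I$ and $J$. Let $\pi(\omega)$ be its probability, and let $u(\omega)$ be the minimum of $F(I\cup J)$ on it. Put
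$$H=\mathbb E\ln(1/\pi),\qquad\Gamma=\mathbb Eu-2r\varphi .$$
If $\Gamma>0$, then
$$\limsup\frac{D(L)}{\ln L}\ge\frac{2\Gamma}H,\qquad\liminf\frac{D(L)}{\ln L}\ge\frac\Gamma H,$$
where the bounds are infinite if $H=0$.

*Proof.* Fix a small $\varepsilon>0$ and a large integer $m$. Put $\ell=mr$ and $\pi_0=e^{-m(H+\varepsilon)}$. We use disjoint blocks of length $\ell$ in $[1,L]$. A *cell* $c$ is the set of entries between two blocks $I_c$ and $J_c$. These blocks split into $m$ nested pairs of sub-blocks of length $r$, with independent internal entries $\omega_1,\dots,\omega_m$.

*Marks.* We mark cells using independent extra randomness.

- If $\prod\pi(\omega_i)\ge\pi_0$, mark $c$ with probability $\pi_0/\prod\pi(\omega_i)$ when all the events $\mathcal G(\omega_i)$ occur, and leave it unmarked when they do not.
- Otherwise, mark $c$ with probability $\pi_0$, whatever its entries.

Given all entries outside $c$, the cell is marked with probability $\pi_0$. So its mark is independent of those entries, and the marks of different cells are independent. Write $\mathbb E_c$ for expectation given that $c$ is marked.

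The second case has probability $o(1)$ as $m\to\infty$. In the first case, a marked cell satisfies $F(I_c\cup J_c)\ge\sum u(\omega_i)$. Since $u$ is bounded and $F\ge0$, for large $m$ we have
$$\mathbb E_cF(I_c\cup J_c)\ge2\ell\varphi+m(\Gamma-\varepsilon).$$

Let $n_c$ be the number of monomers between the two blocks, and let $n_c'=L-2\ell-n_c$ be the number outside them. Diagrams on these two sets and on $I_c\cup J_c$ combine without crossings. Thus
$$\mathbb E_cF([1,L])\ge\bar F(n_c)+\bar F(n_c')+2\ell\varphi+m(\Gamma-\varepsilon). \tag{6}$$

*The effect of conditioning.* Let $F^c$ be the free energy of $[1,L]$ with all arcs of $c$ excluded. Let $Q_c$ be the Gibbs probability that some arc of $c$ is used. At $T=0$, let $Q_c$ be the indicator that a chosen ground state uses one.

At most $\ell$ arcs of $c$ can be present, and they are determined by their endpoints. Deleting them shows that $F-F^c\le B$, where $B=\ell(1+T\ln4)$. For $T>0$ we also have $F-F^c=-T\ln(1-Q_c)$. Considering $Q_c\ge\frac12$ and $Q_c<\frac12$ separately gives $F-F^c\le2BQ_c$. This also holds at $T=0$.

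Since $F^c$ is independent of the mark of $c$, and $F^c\le F$,
$$\mathbb E_cF([1,L])\le\bar F(L)+2B\,\mathbb E_cQ_c. \tag{7}$$

Take a family $\mathcal C$ of cells. Let $R$ be the largest number of marked cells of $\mathcal C$ that one diagram can use. The sum of $Q_c$ over the marked cells is at most $R$, so $\pi_0\sum_c\mathbb E_cQ_c\le\mathbb ER$. Combining (6) with (7) and averaging,
$$\frac1{|\mathcal C|}\sum_{c\in\mathcal C}\big[D(n_c)+D(n_c')\big]\ge D(L)+m(\Gamma-\varepsilon)-\frac{2B\,\mathbb ER}{\pi_0|\mathcal C|}. \tag{8}$$

*All pairs of blocks.* Take $m=\lfloor(2-\varepsilon)\ln L/(H+\varepsilon)\rfloor$. Place $K=\lfloor L/2\ell\rfloor$ blocks in each half of the line, and let $\mathcal C$ consist of the $K^2$ cells between the halves. The mean number of marked cells, $M=\pi_0K^2$, is at least $L^{\varepsilon/2}$ for large $L$.

Arcs between the halves are nested. The cells used by a diagram therefore form a weakly monotone chain in a $K\times K$ array, of length at most $2K$. For $k\le2K$,
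$$\mathbb P(R\ge k)\le\binom{K+k-1}k^2\pi_0^k\le\big(9e^2M/k^2\big)^k.$$
Thus $\mathbb ER=O(\sqrt M)$. As $B=O(\ln L)$, the last term of (8) tends to zero.

If $\bar d=\limsup D(L)/\ln L$ is finite, (8) gives
$$2\bar d\ge\bar d+(2-\varepsilon)\frac{\Gamma-\varepsilon}{H+\varepsilon}.$$
Letting $\varepsilon\to0$ proves the first bound.

*Pairs at a fixed distance.* Given a large $n$, take $m=\lfloor(1-\varepsilon)\ln n/(H+\varepsilon)\rfloor$ and $L=2n+2\ell$. For $1\le i\le n/\ell$, pair the block $((i-1)\ell,i\ell]$ with its translate by $n+\ell$.

Then $n_c=n_c'=n$. Arcs in different cells cross, so $R\le1$. Now (8) reads
$$2D(n)\ge D(2n+2\ell)+m(\Gamma-\varepsilon)-o(1).$$
Divide by $\ln n$, take the lower limit and let $\varepsilon\to0$. This proves the second bound. ∎

It remains to choose the sets $\mathcal G(\omega)$.

**Proposition 6.** For any $p$ and $T$, if $\kappa>0$ then
$$\limsup\frac{D(L)}{\ln L}\ge2T+\frac{4\kappa}{\ln(1/p)},$$
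and the lower limit is at least half of this bound.

*Proof.* Fix a small $\varepsilon>0$, and choose $n$ with $\mathbb E\ln Y([1,n])-\ln(n+1)\ge n(y-\varepsilon)$. Let $r$ be a large multiple of $n$, and cut $I$ and $J$ into intervals of length $n$.

On each interval choose the $h$ that maximizes $W_hp^{h/2}$. The maximum is at least $Y/(n+1)$. Let $\mathcal A_I$ be the set of concatenations of open diagrams with the chosen numbers of ends. All its members have the same number $h_I$ of open ends. Define $\mathcal A_J$ and $h_J$ likewise. Both $h_I$ and $h_J$ are sums of $r/n$ independent, identically distributed terms in $[0,n]$, so $\mathbb E|h_I-h_J|\le\sqrt{rn}$.

For a pair in $\mathcal A_I\times\mathcal A_J$, join the innermost $h=\min(h_I,h_J)$ open ends of each side by nested arcs. Let $\mathcal N$ count the pairs for which all these arcs are allowed. Whenever $\mathcal N>0$,
$$F(I\cup J)\ge r-\tfrac12|h_I-h_J|+T\ln\mathcal N. \tag{9}$$
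The conditional mean of $\mathcal N$ given $\omega$ is $\mu=|\mathcal A_I||\mathcal A_J|p^h$. Since $h\le(h_I+h_J)/2$,
$$\mathbb E\ln\mu\ge2r(y-\varepsilon). \tag{10}$$

Given $\omega$, the ratio $\Lambda=\mathcal N/\mu$ has mean one and is at most $p^{-r}$. Put $k_1=\lfloor r\ln(1/p)\rfloor+1$. Values of $\Lambda$ below $e^{-1}$ contribute less than $\frac12$ to its mean. Hence some integer $k=k(\omega)\in[0,k_1]$ satisfies
$$\mathbb P(\Lambda\ge e^{k-1}\mid\omega)\ge\frac{e^{-k}}{2(k_1+1)}.$$
Take $\mathcal G(\omega)=\{\Lambda\ge e^{k-1}\}$. As $r\to\infty$,
$$H\le\mathbb Ek+o(r)\le r\ln(1/p)+o(r).$$
By (9) and (10),
$$\Gamma\ge2r(\kappa-T\varepsilon)+T\,\mathbb Ek-o(r)\ge2r(\kappa-T\varepsilon)+TH-o(r).$$
Thus $\Gamma>0$ and
$$\frac\Gamma H\ge T+\frac{2(\kappa-T\varepsilon)}{\ln(1/p)}-o(1).$$
Apply Lemma 5, then let $r\to\infty$ and $\varepsilon\to0$. ∎

*Proof of Theorem 2 and the Corollary.* For $p<p_c$, Theorem 1 gives $g>0$. Propositions 4 and 6 then give $\limsup D/\ln L\ge a_*$ and $\liminf D/\ln L\ge a_*/2$.

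Since $\Delta F(2n,T)=2D(n)-D(2n)$ and $D(n)=o(n)$, for even $n$ we have
$$D(n)=\sum_{k\ge1}2^{-k}\Delta F(2^kn,T).$$
Suppose that $\Delta F(L,T)\le a\ln L$ for all large $L$. Then $D(n)\le a\ln n+O(1)$ for even $n$, and by subadditivity for odd $n$ too. Hence $a\ge a_*$, which proves Theorem 2.

For $p>p_c$ and $T=0$, Theorem 1 gives $\varphi=\frac12$ and $D(n)=\frac12\mathbb EG_n\le Cne^{-cn}$ for even $n$. So $\Delta F(L,0)$ tends to zero exponentially. For $p<p_c$, Theorem 2 applies at $T=0$ with $a_*=2g/\ln(1/p)>0$. ∎

## VI. Discussion: the extent of the glass

The zero-temperature test of [1] detects exactly the matching threshold, and a glassy region lies above every point of the segment $0<p<p_c$. Near $p_c$ the bound on the glass temperature reads
$$T_c\ge\frac1{4\ln(1/g)+O(1)}.$$
So $T_c$ cannot vanish like any positive power of the gap density. The reason is visible in (5): the bulk gains entropy of order at most $\ln(1/g)$ from each gap, while each gap costs a fixed energy.

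If $g$ vanishes like a power of $p_c-p$, it follows that $T_c\ge c/\ln\frac1{p_c-p}$. A glass line ending at $(p_c,0)$ would then have a vertical tangent there. Our proof of $g>0$ gives no such rate, so this last statement is conditional.

Theorem 2 also bounds the finite-size correction to the matched fraction $f_L=2\bar F(L)/L$ at $T=0$. Throughout the imperfect phase,
$$f_\infty-f_L\ge\Big(\frac{2g}{\ln(1/p)}-o(1)\Big)\frac{\ln L}L .$$
The exponent fitted in [1] therefore cannot exceed one, and a pure $1/L$ correction is excluded. The bound does not decide between the logarithmic and power-law growth of the pinching energy discussed in [2,7,12].

We have not proved that the chain is molten at every positive temperature when $p>p_c$, which is a stronger reading of the conjecture in [1]. The vanishing of the ground-state pinching energy does not imply it, since the entropy of perfect matchings could itself be glassy. Proposition 6 holds for all $p$, so a single point with $p>p_c$, $T>0$ and $\kappa>0$ would refute that reading. Whether such a point exists remains open.
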